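# Partial regularity for $u$-dependent and manifold-constrained integrals of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $BV$ minimizers of strongly quasiconvex integrals $\int F(x,u,\nabla u)$ of linear growth are $C^1$ outside a closed null set. This settles the case left open by Gmeineder and Kristensen. The result also holds for maps into any compact connected manifold. The modulus of continuity $\omega$ of $F$ in $(x,u)$ need only satisfy $\int_0^1\sqrt{\omega(t)}\,dt/t<\infty$. This condition is sharp: whenever it fails, there is a minimizer with a dense jump set. The proof makes quantitative the projection and truncation scheme that Babadjian and Millot used for homogenization.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open. Let $M$ be either $\mathbb R^N$ or a compact connected smooth submanifold of $\mathbb R^N$ without boundary. We study
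$$\mathcal F(v,U)=\int_U F(x,v,\nabla v)\,dx,\qquad v:U\to M,$$
where $F$ grows linearly in the gradient.

### Previous results

For superlinear growth, partial regularity under quasiconvexity is due to Evans [E]. Dependence on $(x,u)$ was treated in [FH, GM, AF], and manifold constraints by Hopper [Ho]. For growth $p\ge2$, Foss and Mingione [FoM] obtained partial Hölder continuity when $F$ is merely continuous in $(x,u)$.

For vectorial problems of linear growth, the best results known to me are these.

- Anzellotti and Giaquinta [AG] treated convex integrands; see also Schmidt [Sch]. This approach allows $x$-dependence and additive lower-order terms.
- Gmeineder and Kristensen [GK] treated strongly quasiconvex integrands $F(\nabla u)$, and later $(1,q)$-growth [GK2].
- Li [Li] treated $\omega$-minimizers for $F(\nabla u)$, assuming $\int_0^1\omega^{1/4}\,dt/t<\infty$.
- Irving, Li and Raiţă [ILR] treated $x$-dependent integrands and general constant rank operators.

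The usual way to freeze the $u$-variable uses Gehring's lemma, which is unavailable for linear growth. Gmeineder and Kristensen write that "it is for this reason that we have so far not been able to treat the case of minimizers for the general linear growth case $F=F(x,u,\nabla u)$" [GK, §1]. The same obstruction is discussed for convex integrands in [Gm, §7].

### Hypotheses

Write $\langle z\rangle=\sqrt{1+|z|^2}$ and $E(z)=\langle z\rangle-1$. A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Thus $\omega(kt)\le k\omega(t)$ for $k\ge1$, and $t\le\omega(t)/\omega(1)$ for $t\le1$. Put
$$\mathcal D_\omega(\rho)=\int_0^\rho\frac{\sqrt{\omega(t)}}{t}\,dt .$$
A *tangent pair* is a pair $(y,A)$ with $y\in M$ and $A\in(T_yM)^n$.

We assume the following of $F:\Omega\times M\times\mathbb R^{N\times n}\to\mathbb R$.

**(H1) Growth and coercivity.** We have $|F(x,y,0)|\le L$ and $|F(x,y,z)-F(x,y,z')|\le L|z-z'|$. Moreover $F(x,y,z)\ge\psi(z)$, where $\psi$ is continuous, has linear growth, and for some $\nu>0$ satisfies
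$$\int\big(\psi(\nabla\varphi)-\psi(0)\big)\ge\nu\int E(\nabla\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^N).$$

**(H2) Smoothness.** $F(x,y,\cdot)$ is $C^2$, and $F_{zz}$ is jointly continuous.

**(H3) Strong tangential quasiconvexity.** For each compact set of triples $(x,y,A)$ with $(y,A)$ a tangent pair, there is $\ell>0$ such that
$$\int\big(F(x,y,A+\nabla\varphi(\xi))-F(x,y,A)\big)\,d\xi\ge\ell\int E(\nabla\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n;T_yM).$$

**(H4) Continuity.** There is a modulus $\omega$ such that, on each compact set $K\subset\Omega\times M$,
$$|F(x,y,z)-F(x',y',z)|\le L_K\,\omega(|x-x'|+|y-y'|)\,(1+|z|).$$

The coercivity condition holds if $F\ge\nu|z|-L$. For $M=\mathbb R^N$, the Lipschitz bound follows from linear growth and quasiconvexity. By density, the integral inequalities extend to compactly supported $W^{1,1}$ maps.

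**Definition.** A map $u\in BV_{\rm loc}(\Omega;M)$ is a *generalized local minimizer* if every point of $\Omega$ lies in a ball $U\Subset\Omega$ with the following property. There are $u_j\in W^{1,1}(U;M)$ and $0\le\varepsilon_j\to0$ such that $u_j\to u$ in $L^1(U)$ and
$$\mathcal F(u_j,U)\le\mathcal F(v,U)+\varepsilon_j \tag{1}$$
for all $v\in W^{1,1}(U;M)$ that agree with $u_j$ outside a compact subset of $U$.

This includes limits of minimizing sequences and minimizers of the relaxed functional; see §2.3.

### Results

**Theorem 1.** *Assume (H1)–(H4) and $\mathcal D_\omega(1)<\infty$. Let $u$ be a generalized local minimizer. Then the set $\Omega_u$ of points where $u$ is approximately differentiable is open, $|\Omega\setminus\Omega_u|=0$, and $u\in C^1(\Omega_u)$. Locally in $\Omega_u$,*
$$|\nabla u(x)-\nabla u(x')|\le C\,\mathcal D_\omega(|x-x'|).$$
*In particular, $u\in C^{1,\alpha/2}_{\rm loc}(\Omega_u)$ if $\omega(t)=t^\alpha$. If $F$ is also $C^\infty$, then $u\in C^\infty(\Omega_u)$.*

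To my knowledge this is new even for $a(x,u)\langle\nabla u\rangle$ with $n,N\ge2$ and general smooth $a$, and for $\langle\nabla u\rangle$ with values in $\mathbb S^2$.

**Theorem 2.** *Let $\omega$ be any modulus with $\mathcal D_\omega(1)=\infty$. Let $n,N\ge1$ and $M=\mathbb R^N$. There are a box $\Omega$ and an integrand $F=a(x,y)\langle z\rangle$, with $1\le a\le2$, satisfying (H1)–(H4) with this $\omega$, that has a generalized local minimizer whose jump set is dense in $\Omega$.*

Thus $\mathcal D_\omega(1)<\infty$ is the exact threshold even for partial *continuity*, and the Foss–Mingione theorem does not extend to linear growth. For superlinear growth, the same square-root Dini condition is known to be sufficient for gradient continuity [DGG, BKM].

### Method

Babadjian and Millot [BM] handle a manifold constraint at linear growth with two operations.

1. Modify a map freely in $\mathbb R^N$, then return to $M$ by the averaged projection of Hardt and Lin [HL]. The cost is a constant times the energy of the modified part.
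2. Truncate in the target, following Fonseca and Müller [FMü], so that the problem freezes onto a single tangent space.

In [BM] these operations produce $o(1)$ errors in a $\Gamma$-limit. We apply them to almost minimizers and fill holes in the domain and the target simultaneously. The outcome is Proposition 5: on a ball of radius $r$, the energy carried by $\{|u_j-y|>\lambda r\}$ is $O(\lambda^{-\sigma}r^n)$. This estimate is compatible with jumps, and it replaces Gehring's lemma.

## 2. Preliminaries

### 2.1. Elementary facts

We write $⨍$ for an average. The function $E$ is convex and $1$-Lipschitz, and
$$\tfrac13\min(|z|,|z|^2)\le E(z)\le\min(|z|,|z|^2),\qquad |z|\le1+E(z),$$
$$E(tz)\le t^2E(z)\quad(t\ge1),\qquad E(z+z')\le2E(z)+2E(z').$$
By convexity, $E'(s)t\le E(s+t)-E(s)\le E(s)+2E(t)$ for $s,t\ge0$. Hence every $W^{1,1}$ map $f$ satisfies
$$|\nabla(E\circ f)|\le E(f)+2E(\nabla f). \tag{2}$$
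By Jensen's inequality,
$$⨍E(f)\le\gamma^2\le1\quad\Longrightarrow\quad ⨍|f|\le2\gamma. \tag{3}$$

We use the *iteration lemma* [Giu, Lemma 6.1]. Let $g\ge0$ be bounded on $[a,b]$, and let $0\le\theta<1$. If
$$g(t)\le\theta g(t')+c_1(t'-t)^{-k}+c_2\qquad(a\le t<t'\le b),$$
then $g(a)\le C(\theta,k)\big(c_1(b-a)^{-k}+c_2\big)$.

We often use that two Sobolev maps have the same gradient a.e. on the set where they agree.

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,1]$, $\zeta=1$ on $[2,\infty)$ and $|\zeta'|\le2$. For each $s>0$, the maps $p\mapsto\zeta(|p|/s)p$ and $p\mapsto(1-\zeta(|p|/s))p$ are $5$-Lipschitz.

### 2.2. Projection

Let $\Pi$ be the nearest point projection onto $M$, defined near $M$. The next lemma is a localized form of [BM, Proposition 2.1], without its smoothness assumption.

**Lemma 3.** *Let $U$ be a ball and $Z\subset U$ measurable. Suppose that $\tilde v\in W^{1,1}(U;\mathbb R^N)$ takes values in the convex hull of $M$, and that $\tilde v\in M$ a.e. outside $Z$. Then there is $v\in W^{1,1}(U;M)$ with $v=\tilde v$ a.e. outside $Z$ and*
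$$\int_Z|\nabla v|\le C(M)\int_Z|\nabla\tilde v|.$$

*Proof.* We may assume that $M$ is compact. Take an open ball $B'\supset M$. By [HL, Lemma 6.1], there are a Lipschitz polyhedron $X$ of dimension at most $N-2$, disjoint from $M$, and a locally Lipschitz retraction $\pi:B'\setminus X\to M$ with $\nabla\pi\in L^1(B')$. Since $\mathcal H^{N-1}(X)=0$, we have $\pi\in W^{1,1}(B')$.

We may assume $\pi=\Pi$ near $M$: in a thin neighbourhood of $M$, interpolate between $\pi$ and the identity and apply $\Pi$. For $a_0$ small and $|a|<a_0$, the map $\Pi_a=\Pi(\cdot-a)|_M$ is $C^1$-close to the identity. It is therefore a diffeomorphism of $M$ with uniformly Lipschitz inverse.

Choose smooth $\pi_k\to\pi$ in $W^{1,1}(B')$. Fubini's theorem gives
$$\int_{|a|<a_0}\int_U\Big(|\pi_k-\pi|(\tilde v-a)+|\nabla\pi_k-\nabla\pi|(\tilde v-a)\,|\nabla\tilde v|\Big)\,dx\,da\to0 .$$
So for a.e. $a$, the map $\pi(\tilde v-a)$ lies in $W^{1,1}(U;M)$ and has gradient $\nabla\pi(\tilde v-a)\nabla\tilde v$. By Fubini again, some such $a$ satisfies
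$$\int_Z|\nabla\pi(\tilde v-a)|\,|\nabla\tilde v|\le C\int_Z|\nabla\tilde v|.$$
Take $v=\Pi_a^{-1}(\pi(\tilde v-a))$. ∎

### 2.3. The minimizers covered

**(a)** Every $BV$ map that is an $L^1$ limit of a minimizing sequence for a Dirichlet problem with finite infimum is a generalized local minimizer. This is immediate.

**(b)** Suppose that $\Omega$ is bounded and $F\ge\nu|z|-L$. Let $\overline{\mathcal F}$ be the $L^1$ relaxation of $\mathcal F(\cdot,\Omega)$ from $W^{1,1}(\Omega;M)$. Suppose that $\overline{\mathcal F}(u)<\infty$, and that $\overline{\mathcal F}(u)\le\overline{\mathcal F}(v)$ whenever $v-u$ has compact support. Then $u$ is a generalized local minimizer.

To see this, take $u_j\to u$ with $\mathcal F(u_j,\Omega)\to\overline{\mathcal F}(u)$. Suppose that (1) fails on a ball $U\Subset\Omega$ for every choice of $\varepsilon_j\to0$. Along a subsequence there are then competitors $v_j$ that lower the energy by a fixed $\delta>0$. They are bounded in $W^{1,1}(U)$, so a subsequence converges in $L^1(\Omega)$ to a map $v$ equal to $u$ outside $U$. This gives $\overline{\mathcal F}(v)\le\overline{\mathcal F}(u)-\delta$, a contradiction.

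**(c)** The $BV$ minimizers of [GK] are covered, by area-strict approximation with fixed trace [GK, §2].

## 3. The tail estimate

In §§3, 5 and 6 we fix $u$, $U$, $u_j$ and $\varepsilon_j$ as in (1). This section uses only (H1).

Fix a centre $x_0$ and a point $y\in M$. Write $B_t=B_t(x_0)$ and
$$\mu_j(t,s)=\int_{B_t\cap\{|u_j-y|>s\}}|\nabla u_j| .$$

**Lemma 4.** *There are $\theta\in(0,1)$ and $C$, depending only on $M$ and the data in (H1), such that for $t<t'$, $B_{t'}\Subset U$ and $s>0$,*
$$\mu_j(t,2s)\le\theta\,\mu_j(t',s)+C\int_{B_{t'}\cap\{|u_j-y|>s\}}\Big(1+\frac{|u_j-y|}{t'-t}\Big)+C\varepsilon_j. \tag{4}$$

*Proof.* Choose $\eta\in C_c^\infty(B_{t'};[0,1])$ with $\eta=1$ on $B_t$ and $|\nabla\eta|\le2/(t'-t)$. Set
$$\varphi=\eta\,\zeta(|u_j-y|/s)\,(u_j-y),$$
$$Z_0=B_t\cap\{|u_j-y|>2s\},\qquad Z_1=B_{t'}\cap\{|u_j-y|>s\},\qquad Z=Z_1\setminus Z_0 .$$
Then $\varphi=0$ outside $Z_1$ and $\varphi=u_j-y$ on $Z_0$. Also $|\nabla\varphi|\le5|\nabla u_j|+2|u_j-y|/(t'-t)$. Put
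$$R=\int_Z|\nabla u_j|+\int_{Z_1}\Big(1+\frac{|u_j-y|}{t'-t}\Big).$$

The map $\tilde v=u_j-\varphi$ is a pointwise convex combination of $u_j$ and $y$, and it is $M$-valued outside $Z$. Lemma 3 gives an $M$-valued map $v$ with $v=u_j$ outside $Z_1$, $v=y$ on $Z_0$, and $\int_Z|\nabla v|\le CR$. By (1) and linear growth,
$$\int_{Z_0}F(x,u_j,\nabla u_j)\le\int_{Z_1}F(x,v,\nabla v)-\int_ZF(x,u_j,\nabla u_j)+\varepsilon_j\le CR+\varepsilon_j .$$
Coercivity, applied to $\varphi$, gives
$$\nu\int_{Z_0}|\nabla u_j|\le\nu|Z_0|+\int_{Z_1}\big(\psi(\nabla\varphi)-\psi(0)\big)\le\int_{Z_0}F(x,u_j,\nabla u_j)+CR .$$
Thus $\mu_j(t,2s)\le C_0(R+\varepsilon_j)$. Since $\int_Z|\nabla u_j|=\mu_j(t',s)-\mu_j(t,2s)$, we obtain (4) with $\theta=C_0/(1+C_0)$. ∎

For $B_r(x_0)\Subset U$ and $\lambda\ge1$, define
$$h_j=1+\frac{|u_j-y|}r+|\nabla u_j|,\qquad \mathcal T(x_0,r,y,\lambda)=\limsup_{j\to\infty}\ r^{-n}\int_{B_{r/2}\cap\{|u_j-y|>\lambda r\}}h_j .$$
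Define $\sigma\in(0,\frac12]$ by $4^{-\sigma}=\max(\theta,2^{-1/n})$.

**Proposition 5.** *If $⨍_{B_r}|u-y|\le Kr$, then*
$$\limsup_{j\to\infty}\ r^{-n}\int_{B_{3r/4}}h_j\le C_K,\qquad \mathcal T(x_0,r,y,\lambda)\le C_K\lambda^{-\sigma}\quad\text{for all }\lambda\ge1.$$
*The constant $C_K$ does not depend on $x_0,r,y,\lambda$.*

*Proof.* Let $s\to0$ in (4) and apply the iteration lemma on $[3r/4,r]$. This gives
$$\int_{B_{3r/4}}|\nabla u_j|\le C\int_{B_r}\Big(1+\frac{|u_j-y|}r\Big)+C\varepsilon_j,$$
which proves the first claim.

By Sobolev's inequality, $\int_{B_{3r/4}}(|u_j-y|/r)^{1+1/n}\le C_Kr^n$ for large $j$. Hence for every integer $k\ge0$,
$$\int_{B_{3r/4}\cap\{|u_j-y|>2^kr\}}\Big(1+\frac{|u_j-y|}r\Big)\le C_K2^{-k/n}r^n. \tag{5}$$

Choose $k$ with $4^k\le\lambda<4^{k+1}$. For $0\le i\le k$ put
$$t_i=\Big(\frac34-\frac1{4(i+1)}\Big)r,\qquad s_i=2^{2k-i}r .$$
By (4) and (5), for $i<k$,
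$$\mu_j(t_i,s_i)\le\theta\,\mu_j(t_{i+1},s_{i+1})+C_K(i+2)^22^{-k/n}r^n+C\varepsilon_j .$$
Since $\sum_i\theta^i(i+2)^2<\infty$, iterating yields
$$\mu_j(r/2,4^kr)\le C_K(\theta^k+2^{-k/n})r^n+C\varepsilon_j .$$
Together with (5), this proves the second claim. ∎

## 4. Autonomous almost minimizers at one scale

This section follows the Caccioppoli and blow-up scheme of [E, AF]. Related arguments for linear growth appear in [GK, Li, ILR]. We need a version that assumes almost minimality at a single scale, and only for a restricted class of variations.

Here balls are centred at $0$, and $B=B_{1/2}$. Fix $\Lambda\ge1$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$. Consider integrands $G\in C^2(\mathbb R^{d\times n})$ satisfying
$$\begin{gathered}G(0)=0,\qquad|G'(z)|\le\Lambda\min(1,|z|),\qquad|G''(z)-G''(0)|\le\varpi(|z|)\ \text{ for }|z|\le1,\\ \int G(\nabla\varphi)\ge\Lambda^{-1}\int E(\nabla\varphi)\quad\text{for all }\varphi\in W_0^{1,1}(B;\mathbb R^d).\end{gathered}\tag{6}$$
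In particular $|G|\le3\Lambda E$ and $|G''(0)|\le\Lambda$.

Call $w\in W^{1,1}(B;\mathbb R^d)$ *$\delta$-minimal* for $G$ if
$$\int_BG(\nabla w)\le\int_BG(\nabla w+\nabla\varphi)+K\delta$$
for every $K\ge1$ and every compactly supported $\varphi\in W^{1,1}(B;\mathbb R^d)$ with
$$|\varphi|\le1+|w|,\qquad|\nabla\varphi|\le K(1+|w|+|\nabla w|)\quad\text{a.e.}\tag{7}$$

**Lemma 6.** *Let $G$ satisfy (6), and let $w$ be $\delta$-minimal for $G$.*

**(a)** *With $C=C(n,d,\Lambda)$,*
$$\int_{B_{1/4}}E(\nabla w)\le C\Big(\int_BE(w)+\delta\Big).$$

**(b)** *There is $C_*=C_*(n,d,\Lambda)$ with the following property. For each $\tau\in(0,\frac18)$ there is $\varepsilon_0=\varepsilon_0(\tau,n,d,\Lambda,\varpi)>0$ such that, if*
$$0<\gamma\le\varepsilon_0,\qquad\int_BE(w)\le\gamma^2,\qquad\delta\le\varepsilon_0\gamma^2,$$
*then some affine map $a$ satisfies*
$$|a(0)|+|\nabla a|\le C_*\gamma,\qquad ⨍_{B_\tau}E\Big(\frac{w-a}\tau\Big)\le C_*\tau^2\gamma^2 .$$

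*Proof of (a).* Let $\frac14\le t<t'\le\frac12$, and take a cutoff $\eta$ as in Lemma 4. By (6),
$$\Lambda^{-1}\int_{B_t}E(\nabla w)\le\int_{B_t}G(\nabla w)+\int_{B_{t'}\setminus B_t}G(\nabla(\eta w)).$$
Testing minimality with $\varphi=-\eta w$ and $K=2/(t'-t)$ gives
$$\int_{B_t}G(\nabla w)\le\int_{B_{t'}\setminus B_t}\big[G(\nabla((1-\eta)w))-G(\nabla w)\big]+\frac{2\delta}{t'-t}.$$
Combining these inequalities,
$$\int_{B_t}E(\nabla w)\le C\int_{B_{t'}\setminus B_t}E(\nabla w)+\frac C{(t'-t)^2}\Big(\int_BE(w)+\delta\Big).$$
Add $C\int_{B_t}E(\nabla w)$ to both sides and apply the iteration lemma.

*Proof of (b).* The constant $C_*$ is specified in Step 2. Suppose the claim fails for some $\tau$. Then there are $G_k,w_k,\delta_k,\gamma_k$ with $\int_BE(w_k)\le\gamma_k^2$, $\gamma_k\to0$ and $\delta_k/\gamma_k^2\to0$, for which no affine map works. Put $v_k=w_k/\gamma_k$. By (a),
$$\int_{B_{1/4}}\big(E(\gamma_kv_k)+E(\gamma_k\nabla v_k)\big)\le C\gamma_k^2. \tag{8}$$

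*Step 1: compactness.* Let $V_k$ denote either $v_k$ or $\nabla v_k$. By (8), the part of $V_k$ on $\{\gamma_k|V_k|\le1\}$ has $L^2(B_{1/4})$ norm at most $C$. The remaining part has $L^1$ norm at most $C\gamma_k$.

After passing to a subsequence, $v_k\to v$ weakly in $W^{1,1}(B_{1/4})$, strongly in $L^1$, and a.e., where $\|v\|_{W^{1,2}(B_{1/4})}\le C(n,d,\Lambda)$. We may also assume $G_k''(0)\to\mathbb A$. Applying (6) to $t\varphi$ and letting first $t\to0$ and then $k\to\infty$ gives
$$\int\mathbb A[\nabla\varphi,\nabla\varphi]\ge\Lambda^{-1}\int|\nabla\varphi|^2\qquad\text{for }\varphi\in C_c^\infty(B;\mathbb R^d).$$

*Step 2: the limit equation.* For $0<\beta\le1$, the cases $|z|\le\beta$ and $|z|>\beta$ together give
$$|G_k'(z)-G_k''(0)z|\le\varpi(\beta)|z|+6\Lambda\beta^{-1}E(z). \tag{9}$$
Let $\varphi\in C_c^\infty(B_{1/4};\mathbb R^d)$. For large $k$, the map $\gamma_k\varphi$ satisfies (7) with $K=1$. Therefore
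$$-\frac{\delta_k}{\gamma_k^2}\le\int_0^1\!\!\int\gamma_k^{-1}G_k'\big(\gamma_k(\nabla v_k+s\nabla\varphi)\big)\cdot\nabla\varphi\,dx\,ds .$$
By (8) and (9), replacing $G_k'(z)$ by $G_k''(0)z$ changes the right side by at most $C_\varphi(\varpi(\beta)+\gamma_k/\beta)$. Letting $k\to\infty$ and then $\beta\to0$, we get
$$0\le\int\mathbb A[\nabla v,\nabla\varphi]+\frac12\int\mathbb A[\nabla\varphi,\nabla\varphi].$$
Replacing $\varphi$ by $\pm t\varphi$ and letting $t\to0$ shows that $\operatorname{div}(\mathbb A\nabla v)=0$.

The interior estimates for constant-coefficient Legendre–Hadamard systems [Gia, Ch. III] give
$$\sup_{B_{1/8}}\big(|v|+|\nabla v|+|\nabla^2v|\big)\le C_1(n,d,\Lambda).$$
Set $C_*=C_1+C_1^2$, and let $a$ be the first-order Taylor polynomial of $v$ at $0$.

*Step 3: convergence of the excess.* Put $g_k=\gamma_k^{-2}E(\gamma_k(v_k-a)/\tau)$. By (2) and (8), $g_k$ is bounded in $W^{1,1}(B_{1/4})$. By Rellich's theorem it converges in $L^1$ to its a.e. limit $|v-a|^2/(2\tau^2)$. On $B_\tau$ this limit is at most $C_1^2\tau^2/2$. So the affine map $\gamma_ka$ works for $w_k$ when $k$ is large, a contradiction. ∎

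## 5. Freezing onto a tangent space

Fix $m\ge1$, and let $\mathcal P_m$ be the set of tangent pairs with $|y|+|A|\le m$. Constants may now depend on $n,M,F,\omega,U$ and $m$. Define the excess
$$\Psi(x_0,r;y,A)=⨍_{B_r(x_0)}E\Big(\frac{u(x)-y-A(x-x_0)}r\Big)\,dx .$$
If $(y,A)\in\mathcal P_m$ and $\Psi\le1$, then Proposition 5 applies with $K=m+2$.

For $y\in M$, let $T=T_yM$ and let $P$ be the orthogonal projection onto $T$. Near $y$, the manifold is a graph over $T$. Thus there are $s_1\in(0,1]$ and smooth maps $\chi:\{p\in T:|p|<s_1\}\to M$ such that, uniformly in $y$,
$$\begin{gathered}|\chi(p)-y-p|\le C|p|^2,\qquad|D\chi(p)-\mathrm{id}_T|\le C|p|,\\ \chi(P(y'-y))=y'\quad\text{for }y'\in M,\ |y'-y|<s_1.\end{gathered}\tag{10}$$
For $M=\mathbb R^N$, take $\chi(p)=y+p$. Put $s_0=s_1/(m+7)$.

For $x_0\in U$ and $(y,A)\in\mathcal P_m$, define
$$G(z)=F(x_0,y,A+z)-F(x_0,y,A)-F_z(x_0,y,A)\cdot z,\qquad z\in T^n.$$
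Identify $T$ isometrically with $\mathbb R^d$. By (H1)–(H3), $G$ satisfies (6) with $\Lambda$ and $\varpi$ independent of $x_0,y,A$.

**Lemma 7.** *Suppose that*
$$B_r(x_0)\Subset U,\qquad(y,A)\in\mathcal P_m,\qquad\Psi(x_0,r;y,A)\le1,\qquad1\le\lambda\le s_0/r. \tag{11}$$
*Put*
$$\Delta=\omega(\lambda r)+\mathcal T(x_0,r,y,\lambda),\qquad W_j(\xi)=\frac{u_j(x_0+r\xi)-y}r-A\xi,$$
*and define $W$ in the same way from $u$. For all large $j$ there is $w_j\in W^{1,1}(B;T)$ that is $C\Delta$-minimal for $G$ and satisfies*
$$\|W_j-w_j\|_{W^{1,1}(B)}+\|W-w_j\|_{L^1(B)}\le C\Delta. \tag{12}$$

*Proof.* Let $S=\lambda r$, so that $r\le S\le C\omega(S)$. Define
$$\hat w_j=\big(1-\zeta(|u_j-y|/S)\big)P(u_j-y),\qquad w_j(\xi)=\frac{\hat w_j(x_0+r\xi)}r-A\xi .$$
Then $|\hat w_j|\le\min(2S,|u_j-y|)$ and $|\nabla\hat w_j|\le5|\nabla u_j|$.

Split $B_{r/2}(x_0)$ into the *good set* $\{|u_j-y|\le S\}$ and its complement, the *bad set*. Since $\Delta>0$, Proposition 5 and the definition of $\mathcal T$ give, for all large $j$,
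$$\omega(S)\int_{B_{r/2}(x_0)}h_j+\int_{\rm bad}h_j+\varepsilon_j+\frac1r\|u_j-u\|_{L^1(U)}\le C\Delta r^n. \tag{13}$$

On the good set, $u_j=\chi(\hat w_j)$. By (10), the quantity
$$r^{-1}|u_j-y-\hat w_j|+|\nabla u_j-\nabla\hat w_j|$$
is at most $CSh_j$ there. On the bad set it is at most $Ch_j$. So (13) implies (12).

Now let $\varphi$ be a compactly supported $T$-valued map satisfying (7) for $w_j$. Put $\hat\varphi(x)=r\varphi((x-x_0)/r)$, extended by zero. Then
$$|\hat\varphi|\le(m+3)S,\qquad|\nabla\hat\varphi|\le CKh_j .$$
For $y'\in M$ and $p\in T$ with $|p|\le(m+3)S$, define
$$\Theta(y',p)=\begin{cases}\chi\Big(P(y'-y)+\big(1-\zeta(|y'-y|/S)\big)p\Big),&|y'-y|<3S,\\ y',&|y'-y|>2S.\end{cases}$$
The two formulas agree on the overlap by (10). The map $\Theta$ is $M$-valued, and $\Theta(y',0)=y'$. Because $|p|/S\le m+3$, its Lipschitz constant is bounded independently of $S$.

Hence $v=\Theta(u_j,\hat\varphi)$ is a competitor in (1), and $|\nabla v|\le CKh_j$. On the good set, $v=\chi(\hat w_j+\hat\varphi)$.

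Write $F_0=F(x_0,y,\cdot)$ and consider
$$\big|F(x,u_j,\nabla u_j)-F_0(\nabla\hat w_j)\big|+\big|F(x,v,\nabla v)-F_0(\nabla\hat w_j+\nabla\hat\varphi)\big| .$$
On the good set this is at most $CK\omega(S)h_j$, by (H1), (H4) and (10). On the bad set it is at most $CKh_j$, by linear growth. So (1) and (13) give
$$\int_{B_{r/2}(x_0)}F_0(\nabla\hat w_j)\le\int_{B_{r/2}(x_0)}F_0(\nabla\hat w_j+\nabla\hat\varphi)+CK\Delta r^n .$$
Rescaling and using $\int_B\nabla\varphi=0$ shows that $w_j$ is $C\Delta$-minimal for $G$. The threshold for $j$ comes only from (13), so it does not depend on $\varphi$. ∎

**Proposition 8 (excess decay).** *There are $\tau\in(0,\frac18)$, $\varepsilon_*\in(0,1)$ and $C_3$ with the following property. If (11) holds and*
$$0<\gamma\le\varepsilon_*,\qquad\Psi(x_0,r;y,A)\le\gamma^2,\qquad\Delta\le\varepsilon_*\gamma^2,$$
*then there is a tangent pair $(y',A')$ with*
$$\frac{|y'-y|}r+|A'-A|\le C_3\gamma,\qquad\Psi(x_0,\tau r;y',A')\le\tau\gamma^2 .$$

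*Proof.* Fix one large $j$. By (12) and the Lipschitz continuity of $E$, we have $\int_BE(w_j)\le(C_2\gamma)^2$, where $C_2\ge1$ does not depend on $\tau$ or $\varepsilon_*$. Fix $\tau$ with $C_*C_2^2\tau\le\frac12$.

For $\varepsilon_*$ small, Lemma 6(b) applies with $C_2\gamma$ in place of $\gamma$. It gives $b\in T$ and $H\in T^n$ with $|b|+|H|\le C\gamma\le1$ and
$$⨍_{B_\tau}E\Big(\frac{w_j-b-H\xi}\tau\Big)\le\frac{\tau\gamma^2}2 .$$
Set $y'=\chi(rb)$ and $A'=D\chi(rb)(A+H)$. This is a tangent pair, and by (10),
$$\Big|\frac{y'-y}r-b\Big|+|A'-A-H|\le Cr\le C\Delta .$$
This proves the first estimate. Using (12) and the Lipschitz continuity of $E$ again,
$$\Psi(x_0,\tau r;y',A')\le\tfrac12\tau\gamma^2+C\tau^{-n-1}\Delta .$$
Finally decrease $\varepsilon_*$ so that $C\tau^{-n-1}\varepsilon_*\le\tau/2$. ∎

## 6. Proof of Theorem 1

Let $\bar x\in U$ be a point of approximate differentiability. This means that, for some $\bar y$ and $\bar A$,
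$$⨍_{B_r(\bar x)}|u-\bar y-\bar A(x-\bar x)|=o(r).$$
Almost every point has this property [AFP, Theorem 3.83]. Since $u$ is $M$-valued, we get $⨍_{B_1}\operatorname{dist}(\bar y+r\bar A\xi,M)\,d\xi=o(r)$. Hence $(\bar y,\bar A)$ is a tangent pair. Also $\Psi(\bar x,r;\bar y,\bar A)\to0$ as $r\to0$. Set $m=|\bar y|+|\bar A|+1$.

### Step 1: iteration

Suppose that $\omega_*$ is a modulus with $\mathcal D_{\omega_*}(1)<\infty$, and that the following holds.

> $(*)$ For $x_0$ near $\bar x$, $r$ small, and $(y,A)\in\mathcal P_m$ with $\Psi(x_0,r;y,A)\le1$, some $\lambda\in[1,s_0/r]$ gives $\Delta\le\omega_*(r)$.

We claim that $u$ is then $C^1$ near $\bar x$, and that $\nabla u$ has modulus of continuity $C\mathcal D_{\omega_*}$.

Put
$$r_k=\tau^kr_0,\qquad\gamma_k^2=\tau^k\beta^2+\omega_*(r_k)/\varepsilon_* .$$
Concavity gives $\omega_*(t)\ge\tau\omega_*(r_k)$ for $t\ge r_{k+1}$. Consequently
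$$\gamma_{k+1}^2\ge\tau\gamma_k^2,\qquad\sum_{i\ge k}\gamma_i\le C\big(\tau^{k/2}\beta+\mathcal D_{\omega_*}(r_k)\big). \tag{14}$$
Choose first $\beta>0$ and then $r_0\le1$ so small that
$$\sum_{i\ge0}\gamma_i\le\min(\varepsilon_*,1/C_3),\qquad\Psi(\bar x,r_0;\bar y,\bar A)<\beta^2 .$$
By continuity in the centre, $\Psi(x_0,r_0;\bar y,\bar A)<\beta^2$ for all $x_0$ in a small ball $V$ around $\bar x$.

Fix $x_0\in V$ and start from $(y_0,A_0)=(\bar y,\bar A)$. Proposition 8 gives inductively tangent pairs $(y_k,A_k)$ with
$$\Psi(x_0,r_k;y_k,A_k)\le\gamma_k^2,\qquad\frac{|y_{k+1}-y_k|}{r_k}+|A_{k+1}-A_k|\le C_3\gamma_k .$$
They stay in $\mathcal P_m$ because $C_3\sum\gamma_i\le1$. They converge to a pair $(y(x_0),A(x_0))$, and
$$\frac{|y_k-y(x_0)|}{r_k}+|A_k-A(x_0)|\le C_3\sum_{i\ge k}\gamma_i .$$

We have $\mathcal D_{\omega_*}(\rho)\ge c\sqrt\rho$ for $\rho\le1$, and $\mathcal D_{\omega_*}(k\rho)\le\sqrt k\,\mathcal D_{\omega_*}(\rho)$ for $k\ge1$. So (3) and (14) give
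$$⨍_{B_\rho(x_0)}|u-y(x_0)-A(x_0)(x-x_0)|\le C\rho\,\mathcal D_{\omega_*}(\rho)\qquad(0<\rho\le r_0),$$
with $C$ independent of $x_0\in V$. In particular $y(\cdot)=u$ a.e. in $V$.

Let $x_1,x_2\in V$ with $\rho=|x_1-x_2|\le r_0/2$. Comparing the two affine approximations on $B_\rho(x_1)\subset B_{2\rho}(x_2)$ yields
$$|A(x_1)-A(x_2)|+\frac{|y(x_2)-y(x_1)-A(x_1)(x_2-x_1)|}\rho\le C\,\mathcal D_{\omega_*}(\rho).$$
This proves the claim.

### Step 2: $C^1$ regularity

Take $\lambda=r^{-1/2}$, which is allowed for $r\le s_0^2$. By Proposition 5, $(*)$ holds with
$$\omega_*(r)=\omega(\sqrt r)+Cr^{\sigma/2}.$$
This is a modulus, and $\mathcal D_{\omega_*}(1)\le2\mathcal D_\omega(1)+C<\infty$. So $u$ is $C^1$ near $\bar x$. It follows that $\Omega_u$ is open and $u\in C^1(\Omega_u)$.

### Step 3: the stated modulus

We now know that $u$ is $L_0$-Lipschitz near $\bar x$, for some $L_0$. Take $x_0,r,y,A$ as in $(*)$. Since $⨍_{B_r(x_0)}|u-y|\le(m+2)r$, we have
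$$\sup_{B_r(x_0)}|u-y|\le(\lambda_0-1)r,\qquad\text{where }\lambda_0=m+3+2L_0 .$$

For $\rho<r/2$, cover $B_{r/2}(x_0)$ by at most $C(r/\rho)^n$ balls $B_{\rho/2}(x_i)$ with centres in $B_{r/2}(x_0)$. For each $i$,
$$\{|u_j-y|>\lambda_0r\}\subset\{|u_j-u(x_i)|>r\},\qquad h_j\le\lambda_0\Big(1+\frac{|u_j-u(x_i)|}\rho+|\nabla u_j|\Big).$$
Apply Proposition 5 on $B_\rho(x_i)$ with the point $u(x_i)$, $K=L_0$ and $\lambda=r/\rho$. Summing over $i$ gives
$$\mathcal T(x_0,r,y,\lambda_0)\le C(\rho/r)^\sigma .$$
Letting $\rho\to0$ shows that $\mathcal T(x_0,r,y,\lambda_0)=0$. Hence $(*)$ holds with $\omega_*=\lambda_0\omega$, and Step 1 gives the modulus $C\mathcal D_\omega$.

### Step 4: smoothness

Let $V$ be a small ball around $\bar x$. For $x_0\in V$, take $(y,A)=(u(x_0),\nabla u(x_0))\in\mathcal P_m$ and $\lambda=\lambda_0$. Lemmas 6(a) and 7 give
$$\limsup_{j\to\infty}⨍_{B_{r/4}(x_0)}E\big(\nabla u_j-\nabla u(x_0)\big)\le C(\Psi+\Delta).$$
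The right side tends to $0$ as $r\to0$, uniformly in $x_0$. By (3), the continuity of $\nabla u$ and a covering argument, $u_j\to u$ strongly in $W^{1,1}(V)$.

Let $\varphi\in C_c^1(V;\mathbb R^N)$ have small supremum norm. Use $\Pi(u_j+\varphi)$ as a competitor in (1) and pass to the limit. We obtain
$$\mathcal F(u,V)\le\mathcal F(\Pi(u+\varphi),V).$$
Thus $u$ minimizes among uniformly close $M$-valued $C^1$ maps that agree with it near $\partial V$.

If $F$ is smooth, then in a chart $u$ is a $C^1$ weak solution of the Euler–Lagrange system of a smooth integrand. By (H3), this system satisfies the strict Legendre–Hadamard condition. Such solutions are smooth, by difference quotients and Schauder theory [Gia, Ch. VI]. ∎

## 7. Proof of Theorem 2

The notation in this section is independent of §§3–6. We build a monotone plane curve with a dense set of vertical segments, and then a weight for which it is a shortest path. The basic function below is Spanne's example [Sp]. Penalizing the distance to a prescribed graph is in the spirit of [GP].

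Replacing $\omega$ by $\min(\omega/\omega(1),1)$, we may assume $\min(t,1)\le\omega(t)\le1$.

### The curve

Put $\eta(t)=\sqrt{\omega(t^2)}$. Then $\eta$ is nondecreasing, $\eta(t)/t$ is nonincreasing, and $\int_0^1\eta(t)\,dt/t=\infty$. For an interval $I$, write
$$\operatorname{osc}(g;I)=\inf_{c\in\mathbb R}\Big(⨍_I|g-c|^2\Big)^{1/2}.$$
Define
$$g_0(s)=\int_{\min(|s|,1)}^1\frac{\eta(t)}t\,dt .$$
Then $g_0(s)\to\infty$ as $s\to0$. Also $0\le g_0\le\log_+(1/|s|)$, so $\int_{\mathbb R}g_0\le2$.

We claim that $\operatorname{osc}(g_0;I)\le6\eta(l)$ for every interval $I$ of length $l$. If $\operatorname{dist}(I,0)\ge l$, this follows from $|g_0'|\le\eta(l)/l$ on $I$. Otherwise $I\subset[-2l,2l]$, where
$$0\le g_0(s)-g_0(2l)\le2\eta(l)\log(2l/|s|).$$
The claim then follows from $l^{-1}\int_{-2l}^{2l}\log^2(2l/|s|)\,ds=8$.

Let $(q_k)_{k\ge1}$ enumerate $\mathbb Q$. For a small absolute constant $\delta\in(0,1)$, set
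$$g(s)=\sum_{k\ge1}2^{-k-3}g_0(s-q_k),\qquad p=\delta(1-g)_+ .$$
Then $0\le p\le\delta$, the function $p$ vanishes near every rational, and
$$\operatorname{osc}(p;I)\le\delta\,\eta(|I|)\qquad\text{for all intervals }I. \tag{15}$$
Define
$$f(s)=\int_0^sp,\qquad S(s)=\int_0^s\langle p\rangle,\qquad b=f(1),\qquad a(t,s)=1+\omega(|t-f(s)|).$$
Since $\int g\le\frac14$, we have $b\ge3\delta/4>0$. Moreover $1\le a\le2$ and $|a(X)-a(X')|\le2\omega(|X-X'|)$.

**Lemma 9.** *If $\delta$ is small enough, every rectifiable path $c$ in $\mathbb R^2$ from $(0,0)$ to $(b,1)$ satisfies $\int_ca\ge S(1)$, where the integral is with respect to arc length.*

*Proof.* Fix $\varepsilon>0$. To each point $X=(t,s)$ associate
$$d=t-f(s),\qquad D=|d|+\varepsilon,\qquad\kappa=\sqrt{\omega(D)},\qquad\rho=D/\kappa,$$
$$q=⨍_{(s-\rho,\,s+\rho)}p,\qquad e=\frac{(q,1)}{\langle q\rangle},\qquad\Phi(X)=S(s)+d\,\frac q{\langle q\rangle}.$$
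We have $\eta(\rho)\le\kappa$. Indeed, $\rho^2\le D$ if $D\le1$, and $\kappa=1$ if $D\ge1$.

*A local estimate.* Let $X'=(t',s')$ satisfy $|X'-X|\le\rho$ and $|D'-D|\le D/2$, where primes denote the quantities at $X'$. As functions of $D$, the radius $\rho$ is increasing and $\rho/D$ is nonincreasing. Hence $\rho/2\le\rho'\le2\rho$.

The interval $J=(s-3\rho,s+3\rho)$ therefore contains both averaging intervals. By (15), $\operatorname{osc}(p;J)\le6\delta\kappa$. With absolute constants $C$, it follows that
$$|q'-q|\le C\delta\kappa,\qquad\int_J|p-q|\le C\delta\kappa\rho,\qquad\int_J|p-q|^2\le C\delta^2\kappa^2\rho. \tag{16}$$
Using $d'-d=t'-t-\int_s^{s'}p$, we compute
$$\Phi(X')-\Phi(X)=e\cdot(X'-X)+\int_s^{s'}\Big(\langle p\rangle-\frac{1+pq}{\langle q\rangle}\Big)+d'\Big(\frac{q'}{\langle q'\rangle}-\frac q{\langle q\rangle}\Big).$$
By Taylor's theorem, the integrand lies between $0$ and $|p-q|^2/2$. Also $|d'|\le2\kappa\rho$. So (16) gives
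$$\Phi(X')-\Phi(X)\le e\cdot(X'-X)+C\delta\kappa^2\rho. \tag{17}$$

*Cutting the path.* Parametrize $c$ by arc length and divide it into consecutive pieces. A piece that starts at $X$ ends at the first point $X'$ where one of the following occurs:

1. its length equals $\rho$;
2. $|D'-D|=D/2$;
3. the path ends.

Since $\rho\ge D\ge\varepsilon$ and $D$ is $2$-Lipschitz, every piece except the last has length at least $\varepsilon/4$. So there are finitely many pieces, and (17) applies to each.

Let $a_\varepsilon=1+\omega(D(\cdot))$. Along a piece $c_i$ that starts at $X$, we have $a_\varepsilon\ge1+\kappa^2/2$. In case 1 this gives
$$\int_{c_i}a_\varepsilon\ge e\cdot(X'-X)+\kappa^2\rho/2 .$$
In case 2 we have $|d'-d|\ge\kappa\rho/2$. By (16), for small $\delta$, the component of $X'-X$ orthogonal to $e$ has length
$$\frac1{\langle q\rangle}\Big|d'-d+\int_s^{s'}(p-q)\Big|\ge\frac{\kappa\rho}4 .$$
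Since $|X'-X|\le\rho$, it follows that
$$\int_{c_i}a_\varepsilon\ge|X'-X|\ge e\cdot(X'-X)+\kappa^2\rho/32 .$$

Choose $\delta$ so that $C\delta\le\frac1{32}$ in (17). In cases 1 and 2 we then have $\Phi(X')-\Phi(X)\le\int_{c_i}a_\varepsilon$. For the last piece, $D'=\varepsilon$, so $\kappa^2\rho\le D\le2\varepsilon$. The same inequality therefore holds there up to an error of at most $\varepsilon$.

Summing over the pieces,
$$S(1)=\Phi(b,1)-\Phi(0,0)\le\int_ca_\varepsilon+\varepsilon .$$
Let $\varepsilon\to0$. ∎

### The minimizer

Take
$$\Omega=(0,b)\times(0,1)^{n-1},\qquad F(x,y,z)=a(x_1,y_1)\langle z\rangle .$$
Conditions (H1), (H2) and (H4) are clear. Condition (H3) follows from the standard inequality
$$\langle A+z\rangle-\langle A\rangle-\frac{A\cdot z}{\langle A\rangle}\ge c_mE(z)\qquad(|A|\le m).$$

Let $\mathcal C$ be the class of $v\in W^{1,1}(\Omega;\mathbb R^N)$ whose first component has trace $0$ on $\{x_1=0\}$ and trace $1$ on $\{x_1=b\}$. Apply Lemma 9 to the graph of this component along a.e. line parallel to the $x_1$-axis. This gives $\mathcal F(v,\Omega)\ge S(1)$ for all $v\in\mathcal C$.

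The functions $f_j(s)=(1-1/j)f(s)+bs/j$ are bi-Lipschitz maps from $[0,1]$ onto $[0,b]$. Put $u_j(x)=(f_j^{-1}(x_1),0,\dots,0)\in\mathcal C$. A change of variables gives
$$\mathcal F(u_j,\Omega)=\int_0^1a(f_j(s),s)\,\langle f_j'(s)\rangle\,ds\longrightarrow S(1).$$
So $(u_j)$ is a minimizing sequence in $\mathcal C$, and it satisfies (1) on every ball $U\Subset\Omega$.

Let $h(t)=\sup\{s\in[0,1]:f(s)\le t\}$. Then $f_j^{-1}(t)\to h(t)$ for all but countably many $t$. Hence $u_j\to u=(h(x_1),0,\dots,0)$ in $L^1(\Omega)$, and $u\in BV(\Omega;\mathbb R^N)$ is a generalized local minimizer.

The function $f$ is constant near every rational. So the monotone function $h$ jumps at every point of $f(\mathbb Q)\cap(0,b)$. Since $f$ is continuous, these points are dense in $(0,b)$. The jump set of $u$ is therefore dense in $\Omega$. ∎
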